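\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Heights by resultants]{N\'eron-Tate heights on hyperelliptic Jacobians by resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmes (\cite{Hol12}) turned a formula of Faltings and Hriljac into an algorithm for the N\'eron-Tate height on a hyperelliptic Jacobian of any genus. We give a short proof of the formula, and a simpler algorithm which does not depend on it. The height is a geometrically convergent series in the Weil heights of certain resultants, and we bound the tail explicitly. No regular model, period matrix, theta function or Kummer variety is needed to compute it.
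\end{abstract}

\maketitle

\section{Introduction}

Given a point on the Jacobian of a hyperelliptic curve over a number field, one would like to find its N\'eron-Tate height to any prescribed accuracy. In genus at most $3$ this can be done on the Kummer variety (see \cite{FS97}, \cite{Sto17}). Holmes \cite{Hol12} and, independently, M\"uller \cite{Mul14} solved the problem in every genus, and their method was extended to other curves in \cite{BHM20}. They quote the formula of Faltings \cite{Fal84} and Hriljac \cite{Hri85} and evaluate its terms one at a time. At a finite place this takes a regular model, its intersection matrix, and the intersection numbers of horizontal divisors. At an infinite place it takes a period matrix, abelian integrals and a theta function in $g$ variables.

The other approaches in arbitrary genus also use substantial tools. The limit formula of de Jong and M\"uller \cite{dJM14} avoids models, but rests on recurrences for division polynomials and on a Diophantine approximation theorem of Faltings. The comparison with a na\"ive height in \cite{Hol14} uses resolution of singularities and bounds for Green functions. Laga and Thorne \cite{LT25} use spinors to describe duplication on the Kummer variety in $\mathbb{P}^{2^g-1}$, and Kang \cite{Kan26} expresses local heights through admissible pairings.

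Our starting point is that a Weil height on the \emph{curve}, attached to a divisor of degree zero, approximates a \emph{linear} form on the Jacobian. Tate's telescoping argument can be run on this linear form, so a single map from the curve to $\mathbb{P}^1$ takes the place of a projective embedding of the Jacobian. The resulting algorithm (Theorem~\ref{thm:main}) asks only that we can
\begin{enumerate}
\item[(a)] double a divisor class, keeping the function used to reduce it;
\item[(b)] form the resultant of two polynomials;
\item[(c)] approximate the height of a polynomial in one variable.
\end{enumerate}
Bad reduction, the primes above $2$, special divisors and Weierstrass points in the support need no separate treatment. The same starting point proves the formula of Faltings and Hriljac for all curves (Theorem~\ref{thm:FH}), without N\'eron functions on the Jacobian or the arithmetic Riemann-Roch theorem.

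Several ingredients are old. Lemma~\ref{lem:linear} is classical, and underlies Mumford's paper \cite{Mum65}. The proof of Theorem~\ref{thm:FH} is a global version of the argument by which N\'eron's local symbol is shown to be unique (\cite{Ner65}, \cite{Gro86}), and may well be known to experts. Accumulating functions along a chain of doublings is the idea of Miller's algorithm \cite{Mil04}, and the linear algebra in Section~\ref{sec:local} is Khuri-Makdisi's \cite{KM04}. What we believe to be new is the series in Theorem~\ref{thm:main} and its elementary error bound. We have not implemented the algorithm, and make no claim about its speed relative to existing software.

\section{Two Formulae for the Height}\label{sec:formulae}

Let $C$ be a smooth projective geometrically connected curve of genus $g\ge1$ over a number field $k$, with Jacobian $J$. Our notation is as follows:
\begin{itemize}
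\item $M_k^0$ is the set of finite places, $\kappa(\nu)$ is the residue field at $\nu$, and $\abs{z}_\nu=\abs{\kappa(\nu)}^{-\ord_\nu z}$;
\item $M_k^\infty$ is the set of embeddings $k\to\mathbb{C}$, so that the product formula holds on $M_k=M_k^0\cup M_k^\infty$; each $\abs{\cdot}_\nu$ is extended to $\bar k_\nu$;
\item $h$ is the logarithmic Weil height on $\mathbb{P}^1(\bar k)$; all heights are relative to $k$, that is, $[k:\mathbb{Q}]$ times the absolute ones;
\item $\vartheta$ is a symmetric theta divisor on $J_{\bar k}$, $\hat h=\hat h_{2\vartheta}$, and $\langle\ ,\ \rangle$ is the symmetric bilinear form with $\langle z,z\rangle=\hat h(z)$.
\end{itemize}
Real-valued functions on points are extended to divisors additively, and rational functions multiplicatively. Besides the basic properties of Weil heights, we use one classical geometric fact \cite[Chapter 5, \S5]{Lan83}: if $j(P)=[P-P_0]$ for some $P_0\in C(\bar k)$, and $z\in J(\bar k)$, then the pullback under $j$ of the divisor class $(\vartheta+z)-\vartheta$ is the class $z$ on $C$.

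\begin{lema}\label{lem:linear}
If $H$ is a Weil height on $C$ for a divisor $Z$ of degree zero, then $H(P)=-\langle Z,P-P_0\rangle+O(1)$ on $C(\bar k)$.
\end{lema}
\begin{proof}
Put $z=[Z]$. Since $\frac12\hat h$ is a Weil height for $\vartheta$, the fact just quoted shows that
\[
\tfrac12\hat h(j(P)-z)-\tfrac12\hat h(j(P))=-\langle z,j(P)\rangle+\tfrac12\hat h(z)
\]
is a Weil height for $Z$.
\end{proof}

\subsection{The formula of Faltings and Hriljac}
We recall the objects in the statement (see \cite[II, III]{Lan88}). Let $\cc$ be a proper flat regular model of $C$ over $\oo_k$, with intersection pairing $\iota_\nu$ over $\nu\in M_k^0$. Let $D=\sum d_QQ$ be a $k$-rational divisor of degree zero, with closure $\overline D$ in $\cc$. Let $\Phi(D)$ be a fibral $\mathbb{Q}$-divisor such that $\overline D+\Phi(D)$ is orthogonal to every fibral divisor. For $\nu\in M_k^\infty$ let $g_{D,\nu}$ be a Green function: it is harmonic off $\supp D$, and $g_{D,\nu}+d_Q\log\abs{t}^2$ is smooth at $Q$ if $t$ is a local parameter there. For a $k$-rational divisor $E$ avoiding $\supp D$ put
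\[
(D,E)_\nu=\begin{cases}
\log\abs{\kappa(\nu)}\;\iota_\nu\big(\overline D+\Phi(D),\overline E\big)&\text{if }\nu\in M_k^0,\\
\frac12 g_{D,\nu}(E)&\text{if }\nu\in M_k^\infty.
\end{cases}
\]

\begin{thm}[Faltings and Hriljac]\label{thm:FH}
If $D$ and $E$ have degree zero and disjoint support, then $\langle D,E\rangle=-\sum_{\nu\in M_k}(D,E)_\nu$. In particular, the right hand side is $\hat h(D)$ when $E$ is linearly equivalent to $D$.
\end{thm}
\begin{proof}
For $P\in C(\bar k)\setminus\supp D$ lying over the closed point $p$, put $H(P)=\sum_\nu(D,p)_\nu/\deg p$. The sum is the arithmetic degree along $\overline p$ of the $\mathbb{Q}$-line bundle $\oo(\overline D+\Phi(D))$, metrised by the $g_{D,\nu}$. For any hermitian line bundle on $\cc$, this normalised degree is a Weil height for its generic fibre \cite[\S2.7]{BG06}. So Lemma~\ref{lem:linear} applies to $H$, with $Z=D$.

If $\phi\in k(C)$ is non-constant and $\divisor\phi$ avoids $\supp D$, then
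\begin{equation}\label{eq:recip}
(D,\divisor\phi)_\nu=-\log\abs{\phi(D)}_\nu .
\end{equation}
Indeed, the principal divisor $\divisor_\cc\phi$ differs from $\overline{\divisor\phi}$ by a fibral divisor and is orthogonal to $\Phi(D)$. So for finite $\nu$ the intersection number in question is $\iota_\nu(\overline D,\divisor_\cc\phi)=\ord_\nu\phi(D)$. For infinite $\nu$, the function
\[
t\longmapsto\tfrac12g_{D,\nu}(\phi^*t)+\sum d_Q\log\abs{t-\phi(Q)}
\]
is bounded and harmonic off a finite subset of $\mathbb{P}^1(\mathbb{C})$, hence constant; compare $t=0$ with $t=\infty$.

By the product formula, $H(\divisor\phi)=0$. As $H$ is Galois invariant, taking a norm gives the same conclusion for $\phi\in\bar k(C)$ with divisor avoiding $\supp D$. Complete linear systems of degree $2g$ have no base points, so every class in $J(\bar k)$ is a difference of two effective divisors of degree $2g$ avoiding $\supp D$. Hence $E\mapsto H(E)+\langle D,E\rangle$ defines a homomorphism $J(\bar k)\to\mathbb{R}$, and Lemma~\ref{lem:linear} shows that it is bounded. A bounded homomorphism to $\mathbb{R}$ is zero.
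\end{proof}

\subsection{A series of resultants}
From now on $C$ is the curve $y^2=f(x)$, with $f\in k[x]$ monic and separable of degree $2g+1$. Any odd-degree model can be scaled to this form. Any hyperelliptic curve acquires it over a finite extension $k'/k$, which multiplies heights by $[k':k]$. We write $\inv$ for the hyperelliptic involution, and $\bar\phi=\phi\circ\inv$.

A non-zero point of $J(k)$ has a Mumford representative $D=D'-d\cdot\infty$. Here $D'$ is cut out by $a(x)$ and $y-b(x)$, the polynomial $a$ is monic of degree $d$ with $1\le d\le g$, we have $\deg b\le d$, and
\[
f=b^2+ac,\qquad c\text{ monic of degree }m=2g+1-d.
\]
We may assume that $r=\Res(a,c)$ is non-zero. Indeed, replacing $b$ by $b+sa$ changes the value of $c$ at a root $\alpha$ of $a$ to $c(\alpha)-2sb(\alpha)$. As $f$ is separable, $b(\alpha)$ and $c(\alpha)$ are not both zero, so one of $s=0,\dots,d$ will do. For $\phi=u(x)+v(x)y$, with $u,v$ polynomials, put
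\[
F(x,T)=c-2bT-aT^2,\qquad R_\phi(T)=\Res_x\big(F,\;u+v\,(b+aT)\big).
\]
For a non-zero $p\in k[T]$, let $h(p)$ be the sum of the heights of its roots, with multiplicity.

Fix an integer $e\ge g$ and put $n=3e$. A \emph{chain} from an effective divisor $D_0$ of degree $e$ is a sequence of effective divisors $D_i$ of degree $e$ and functions $\phi_i\in L(n\cdot\infty)$ such that
\begin{equation}\label{eq:chain}
\divisor\phi_i=2D_i+D_{i+1}-n\cdot\infty\qquad(i\ge0).
\end{equation}
To construct one, let $\phi_i$ be any non-zero element of the Riemann-Roch space $L(n\cdot\infty-2D_i)$; there is one because $e\ge g$. For $e=g$ this is the usual doubling in $J$, followed by negation.

Finally, the norm $\norm{\cdot}_\nu$ of a polynomial is the maximum of the absolute values of its coefficients if $\nu$ is finite, and their sum if $\nu$ is infinite. Put
\[
A_\nu=\max(\norm f_\nu,\norm F_\nu)\cdot\begin{cases}1&\text{if }\nu\in M_k^0,\\ 2(n+1)&\text{if }\nu\in M_k^\infty.\end{cases}
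\]
Then $A_\nu\ge1$, with equality for almost all $\nu$.

\begin{thm}\label{thm:main}
Take any chain over $k$ from $D_0=D'+(e-d)\cdot\infty$, and put
\[
S_N=h(R_a)+\sum_{i=0}^{N-1}\left(-\tfrac12\right)^{i+1}\big(h(R_{\phi_i})-h(R_{\bar\phi_i})\big).
\]
Then for all $N\ge0$,
\[
\big\lvert 2\hat h(D)-S_N\big\rvert\le 2^{-N}(n+1)^3\sum_{\nu\in M_k}\log A_\nu .
\]
In particular, operations \textup{(a)}--\textup{(c)} compute $\hat h(D)$ to any prescribed accuracy.
\end{thm}

The proof does not use Theorem~\ref{thm:FH}. It has three steps:
\begin{enumerate}
\item Choose a Weil height on $C$ whose values on principal divisors are given by resultants (Section~\ref{sec:step1}).
\item Telescope along the chain to see that $S_N\to2\hat h(D)$ (Section~\ref{sec:step2}).
\item Bound the terms of the series at each place (Section~\ref{sec:step3}).
\end{enumerate}
Section~\ref{sec:local} is a supplement on working at finite precision and on the individual terms of Theorem~\ref{thm:FH}. We end with an example.

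\section{Step 1: Choosing a Height on $C$}\label{sec:step1}

Let $w=(y-b)/a$. Since $(y-b)(y+b)=ac$, the divisor of zeros of $y-b$ is $D'+E'$, with $E'$ lying over the roots of $c$. That of $a$ is $D'+\inv(D')$. As $a$ and $c$ are coprime, the polar divisor of $w$ is
\[
w^*\infty=\inv(D')+(m-d)\cdot\infty,
\]
of degree $m$. Therefore
\[
H(P)=h(w(P))-h(\bar w(P))
\]
is a Weil height for $Z=\inv(D')-D'$. Since $Z=\divisor a-2D$, Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:H}
H(P)=2\langle D,P-\infty\rangle+O(1).
\end{equation}
Note that $H$ is defined at every point of $C(\bar k)$, so no divisor will have to be moved.

We have $y=b+aw$ and $F(x,w)=0$, and $F$ is monic of degree $m$ in $x$. Hence $F$ is the minimal polynomial of the generator $x$ of $k(C)$ over $k(w)$, and $R_\phi(w)$ is the norm of $\phi$ to $k(w)$. Thus $R_\phi$ is multiplicative in $\phi$, and for $\phi\neq0$ its divisor on $\mathbb{P}^1$ is $w_*\divisor\phi$. As $h(\infty)=0$, we get $h(R_\phi)=(h\circ w)(\divisor\phi)$. It follows that
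\begin{equation}\label{eq:principal}
H(\divisor\phi)=h(R_\phi)-h(R_{\bar\phi}),\qquad H(D_0)=h(R_a).
\end{equation}
In the second equality both sides are $(h\circ w)(D')$, because $w$ has poles at $\infty$ and along $\inv(D')$.

\section{Step 2: Telescoping}\label{sec:step2}

By \eqref{eq:chain} we have $H(\divisor\phi_i)=2H(D_i)+H(D_{i+1})$. With \eqref{eq:principal}, the sum defining $S_N$ collapses to
\[
S_N=\left(-\tfrac12\right)^N H(D_N).
\]
Now $D_N$ consists of $e$ points, and $D_N-e\cdot\infty$ is linearly equivalent to $(-2)^ND$. So \eqref{eq:H} gives $H(D_N)=2(-2)^N\hat h(D)+O(1)$, uniformly in $N$, and
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}S_N=2\hat h(D).
\end{equation}

\section{Step 3: Bounding the Terms}\label{sec:step3}

The Mahler measure at $\nu$ of $p=p_0\prod(T-\alpha)$ is
\[
\MM_\nu(p)=\abs{p_0}_\nu\prod\max(1,\abs\alpha_\nu).
\]
We use the following standard facts \cite[\S1.6]{BG06}. The measure is multiplicative, and is at least the absolute value of the leading and of the constant coefficient. It satisfies $\MM_\nu(p)\le\sup\abs{p(t)}_\nu\le\norm p_\nu$, where $t$ runs over the closed unit disc of $\bar k_\nu$. We have $\norm p_\nu=\MM_\nu(p)$ for finite $\nu$, and $\norm p_\nu\le2^{\deg p}\MM_\nu(p)$ for infinite $\nu$. Lastly, $h(p)=\sum_\nu\log\MM_\nu(p)$ for $p\in k[T]$. The finite places contribute minus the logarithm of the norm of the fractional ideal generated by the coefficients, so operation (c) requires no factorisation of integers.

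The terms of our series now split as
\[
h(R_\phi)-h(R_{\bar\phi})=\sum_{\nu\in M_k}\eps_\nu(\phi),\qquad
\eps_\nu(\phi)=\log\frac{\MM_\nu(R_\phi)}{\MM_\nu(R_{\bar\phi})}.
\]
Fix $\nu$ and a non-zero $\phi=u+vy$ in $L(n\cdot\infty)$, with coefficients in $k_\nu$. We drop the subscript $\nu$ in the proofs. The polynomial $\phi\bar\phi=u^2-fv^2$ has degree at most $n$, and we first show that it cannot suffer much cancellation.

\begin{lema}\label{lem:cancel}
$\norm\phi_\nu^2\le A_\nu^{n^2+n}\,\MM_\nu(\phi\bar\phi)$.
\end{lema}
\begin{proof}
The monomials $x^s$ and $x^sy$ have distinct pole orders $2s$ and $2s+2g+1$. For $0\le i\le n$, let $z_i$ be the coefficient in $\phi$ of the monomial of pole order $i$, or $0$ if there is none. Take $\Lambda>A$, and choose $j$ to maximise $\abs{z_j}\Lambda^{j^2/2}$. Then $\abs{z_i}^2\le\Lambda^{n^2}\abs{z_j}^2$ for all $i$.

As $f$ is monic, the coefficient of $x^j$ in $u^2-fv^2$ is $\pm z_j^2+\sigma$, where $\sigma$ is a sum of terms $\gamma z_iz_l$ with
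\[
i+l\ge2j,\qquad i\equiv l\bmod 2,\qquad(i,l)\ne(j,j).
\]
For each even $i$ there is at most one term, with $\gamma=1$. For each odd $i$, the multipliers $\gamma$ are coefficients of $-f$, each used at most once. In every term
\[
i^2+l^2-2j^2=(i-j)^2+(l-j)^2+2j(i+l-2j)\ge2,
\]
so that $\abs{z_iz_l}\le\abs{z_j}^2/\Lambda$.

If $\nu$ is finite then $\abs\sigma<\abs{z_j}^2$. Hence $\abs{z_j}^2\le\MM(\phi\bar\phi)$ and $\norm\phi^2\le\Lambda^{n^2}\MM(\phi\bar\phi)$. If $\nu$ is infinite then $\abs\sigma\le(n+1)\norm f\abs{z_j}^2/\Lambda\le\frac12\abs{z_j}^2$. Hence $\abs{z_j}^2\le2^{n+1}\MM(\phi\bar\phi)$ and, as $n\ge3$,
\[
\norm\phi^2\le(n+1)^22^{n+1}\Lambda^{n^2}\MM(\phi\bar\phi)\le\Lambda^{n^2+n}\MM(\phi\bar\phi).
\]
In both cases let $\Lambda\to A$.
\end{proof}

\begin{prop}\label{prop:bound}
$\abs{\eps_\nu(\phi)}\le(n+1)^3\log A_\nu-n\log\abs r_\nu$.
\end{prop}
\begin{proof}
Let $\abs t\le1$. Then $R_\phi(t)=\prod_{j=1}^m\phi(x_j,y_j)$, where the $x_j$ are the roots of $F(x,t)$ and $y_j=b(x_j)+ta(x_j)$. Since $y_j^2=f(x_j)$, we have
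\[
\abs{\phi(x_j,y_j)}^2\le A\norm\phi^2\max(1,\abs{x_j})^n.
\]
Moreover $\prod_j\max(1,\abs{x_j})=\MM(F(x,t))\le A$. Hence
\begin{equation}\label{eq:upper}
\MM(R_\phi)^2\le A^{m+n}\norm\phi^{2m}.
\end{equation}

Next, consider the $2m\times2m$ Sylvester matrix whose rows are the coefficients of $x^ia$ and $x^ic$ for $0\le i<m$. Its determinant is $\pm r$, because $c$ is monic of degree $m$. Its $s\times s$ minors have absolute value at most $\norm F^s$; in particular $\rho=\abs rA^{-2m}\le1$. For $\alpha\in\bar k_\nu$, it sends $(1,\alpha,\dots,\alpha^{2m-1})$ to the vector with entries $\alpha^ia(\alpha)$ and $\alpha^ic(\alpha)$. Cramer's rule (with $2m\le A$ for infinite $\nu$) gives
\[
\rho\max(1,\abs\alpha)^m\le\max(\abs{a(\alpha)},\abs{c(\alpha)})\le\MM(F(\alpha,T)).
\]
Writing $\phi\bar\phi=p_0\prod(x-\alpha)$, we have $R_\phi R_{\bar\phi}=\pm p_0^m\prod F(\alpha,T)$, and so
\begin{equation}\label{eq:lower}
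\MM(R_\phi)\MM(R_{\bar\phi})\ge\rho^n\MM(\phi\bar\phi)^m.
\end{equation}
Dividing \eqref{eq:upper} by \eqref{eq:lower} and applying Lemma~\ref{lem:cancel}, we find
\[
\eps(\phi)\le\big(m+n+m(n^2+n)+2mn\big)\log A-n\log\abs r .
\]
As $m\le n$, the coefficient of $\log A$ is at most $(n+1)^3$. The same bound holds for $\eps(\bar\phi)=-\eps(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum Proposition~\ref{prop:bound} over $\nu$. The terms in $r$ cancel by the product formula, leaving
\[
\abs{h(R_{\phi_i})-h(R_{\bar\phi_i})}\le(n+1)^3\sum_\nu\log A_\nu .
\]
By \eqref{eq:limit}, $2\hat h(D)-S_N$ is the tail of the series, and $\sum_{i\ge N}2^{-i-1}=2^{-N}$.
\end{proof}

\section{Working One Place at a Time}\label{sec:local}

The coefficients of an exact chain over $k$ grow quickly, so for high accuracy one should work in the completions, as with Tate's series on an elliptic curve. Let $\RR$ be the finite set of places where $A_\nu\ne1$ or $\abs r_\nu\ne1$. Outside $\RR$, Proposition~\ref{prop:bound} gives $\eps_\nu=0$, whatever the reduction of $C$. Thus
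\[
2\hat h(D)=h(R_a)+\sum_{\nu\in\RR}\mu_\nu(D_0),\qquad
\mu_\nu(D_0)=\sum_{i\ge0}\left(-\tfrac12\right)^{i+1}\eps_\nu(\phi_i).
\]

\begin{prop}\label{prop:precision}
Let $D_0$ be any effective $k$-rational divisor of degree $e$. Every chain from $D_0$ over $k_\nu$ gives the same sum $\mu_\nu(D_0)$. If $e\ge2g+1$, then for fixed $C$, $D$, $D_0$ and $\nu$ this sum can be computed to within $2^{-N}$ in time polynomial in $N$.
\end{prop}
\begin{proof}
Extend $\eps_\nu$ to a homomorphism $k_\nu(C)^\times/k_\nu^\times\to\mathbb{R}$. Given a second chain with divisors $\tilde D_i$, write $\tilde D_i-D_i=\divisor\chi_i$, with $\chi_0=1$. Its functions are $\phi_i\chi_i^2\chi_{i+1}$ up to scalars, so the $N$th partial sums differ by $(-\frac12)^N\eps_\nu(\chi_N)$. Both $\phi_N$ and $\chi_N\phi_N$ lie in $L(n\cdot\infty)$, so this tends to zero by Proposition~\ref{prop:bound}.

For the computation, put $V_s=L(se\cdot\infty)$ and represent $D_i$ by the subspace $W_i=L(2e\cdot\infty-D_i)$ of $V_2$, as in \cite{KM04}. Multiplication of global sections of two line bundles of degree at least $2g+1$ is surjective \cite[\S2]{KM04}, so the products of pairs of elements of $W_i$ span $U_i=L(4e\cdot\infty-2D_i)$. As $U_i$ has no base points, one step of a chain is given by
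\[
0\ne\phi_i\in U_i\cap V_3,\qquad W_{i+1}=\{\psi\in V_2:\psi U_i\subset\phi_iV_3\}.
\]
These are kernel and image computations for matrices whose ranks are known from Riemann-Roch. Use Gaussian elimination, choosing each pivot at least half as large as every remaining entry, and take for $\phi_i$ one of the basis vectors found. The reduced bases so obtained contain an identity submatrix and have bounded entries. The effective divisors of degree $e$ over $k_\nu$ form a compact space, on which the subspace $W$ depends continuously. Hence all our matrices lie in compact sets of matrices of the prescribed ranks, independent of $i$, and the pivots are bounded away from zero. Each step therefore loses a bounded number of digits. By Proposition~\ref{prop:bound} we need $N+O(1)$ steps, so interval arithmetic with $O(N)$ digits suffices. The implied constant need not be known: double the precision until the output intervals are short enough.

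It remains to evaluate $\MM_\nu(R_{\phi_i})$ and $\MM_\nu(R_{\bar\phi_i})$, which are bounded above and away from zero by \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:cancel}. For finite $\nu$ we read them off from the coefficients. For infinite $\nu$ we use Graeffe's method. Replacing $p$ by the polynomial $q$ with $q(T^2)=p(T)p(-T)$ squares the measure, and $\MM_\nu\le\norm\cdot_\nu\le2^n\MM_\nu$ in degree at most $n$. So $O(N)$ such steps, each followed by rescaling to norm $1$, give $\log\MM_\nu(p)$ to the required accuracy. Each loses a bounded number of digits, since $\norm q_\nu\ge4^{-n}\norm p_\nu^2$.
\end{proof}

The same sums give the individual local terms which are computed in \cite{Hol12}. Take $e\ge2g+1$. By \eqref{eq:recip}, it is enough to find $(D,E)_\nu$ when $E=G-G'$, with $G$ and $G'$ effective $k$-rational divisors of degree $e$ avoiding the poles of $w$ and $\bar w$. Put $\lambda_\nu=\log\max(1,\abs w_\nu)-\log\max(1,\abs{\bar w}_\nu)$.

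\begin{prop}
$-2(D,E)_\nu=\log\abs{a(E)}_\nu+\lambda_\nu(E)+\mu_\nu(G)-\mu_\nu(G')$.
\end{prop}
\begin{proof}
Complete linear systems of degree $e$ have no base points, so there are chains $(G_i,\phi_i)$ from $G$ and $(G_i',\phi_i')$ from $G'$, over $k$, whose divisors avoid the poles of $w$ and $\bar w$. Put $E_i=G_i-G_i'$, $\psi_i=\phi_i/\phi_i'$ and $\delta=(Z,\cdot)_\nu-\lambda_\nu$. Two local heights for the same divisor $Z$ differ by a bounded function, so $\delta(E_i)$ is bounded. The norm of $\psi_i$ to $k(w)$ takes the value $\psi_i(w^*\infty)$ at infinity, and $Z=w^*\infty-\bar w^*\infty$. The definition of $\MM_\nu$ and \eqref{eq:recip} therefore give
\[
\eps_\nu(\psi_i)=\log\abs{\psi_i(Z)}_\nu+\lambda_\nu(\divisor\psi_i)=-2\delta(E_i)-\delta(E_{i+1}).
\]
Telescoping yields $\delta(E)=\mu_\nu(G)-\mu_\nu(G')$. Finally, $-2D=Z-\divisor a$, and $(\divisor a,E)_\nu=-\log\abs{a(E)}_\nu$ by the definition of the pairing.
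\end{proof}

If the intersection matrix of $\cc$ over $\nu$ is known, as is assumed in \cite{Hol12}, then Cramer's rule bounds the denominator of $\iota_\nu(\overline D+\Phi(D),\overline E)$, and rounding gives this number exactly.

\section{An Example}

We take the first entry in the tables of \cite{Hol12}, which is small enough to follow by hand:
\[
C:y^2=x^3+2x^2-10x+11,\qquad D=(1,2)-\infty.
\]
With $X=x-1$ we have $a=X$, $b=2$ and $c=X^2+5X-3$. Thus $r=-3$ and $\RR=\{3,\infty\}$. For $e=1$ the $\phi_i$ are tangent lines, starting with $\phi_0=y-2+\frac34X$, and
\[
R_a=-(4T+3),\qquad R_{\phi_0}=-\tfrac1{16}(4T+3)^3,\qquad R_{\bar\phi_0}=\tfrac1{16}(469-284T).
\]
The first partial sums are
\[
S_0=\log4,\qquad S_1=\tfrac12\log\tfrac{469}{4},\qquad S_2=\tfrac14\log\tfrac{3939536569}{677769}.
\]
Continuing in decimal arithmetic, without certified rounding, gives:
\begin{center}
\begin{tabular}{c|ccccccc}
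$N$&0&1&2&3&4&6&8\\ \hline
$S_N/2$&0.6931&1.1911&1.0835&1.0566&1.1159&1.1171&1.1147
\end{tabular}
\end{center}
The value reported in \cite{Hol12} is $\hat h(D)=1.11466\ldots$.

\end{document}
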